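\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The sharp minimax rate of differentially private\\ synthetic data for smooth queries}
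\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private synthetic dataset should answer nearly the same queries as the data it replaces. Consider $n$ records in $[-1,1]^d$ and all queries whose derivatives up to order $k$ are bounded by one. Ding, He and Zhu showed that the best error under $(\eps,\delta)$-differential privacy with $\delta>0$ is $(\eps n)^{-\min\{1,k/d\}}$, up to factors depending on $k$, $d$, $\log(\eps n)$ and $\log(1/\delta)$. They left the case $\delta=0$ open.

We determine the minimax error, up to constants depending only on $k$, for all $n$, $d$, $0\le\eps\le1$ and $0\le\delta\le1/2$. With $N=(\eps+\delta)n$, and apart from truncation at one, it is $d^{\max\{1,k/2\}}N^{-k/d}$ for $k<d$ and $N^{-1}$ for $k>d$. For $k=d$ and $N\ge2$ it is
\[
 N^{-1}\log N\,\sqrt{\min\{\log N,\ \log(e+\eps/\delta)\}} .
\]
Thus pure privacy costs no more than approximate privacy with $\delta\le\eps$, except at the critical order $k=d$. One algorithm, polynomial-time for fixed $d$, attains these rates for all $k$ at once and outputs exactly $n$ records. The case $k=d=1$ shows that the $\log^{3/2}(\eps n)/(\eps n)$ Wasserstein bound of Boedihardjo, Strohmer and Vershynin on the interval is optimal.
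\end{abstract}

\section{Introduction}

Differential privacy (DP) requires that the law of a published result change little when one record of the input is replaced \cite{DR14}. It has a pure form, governed by one parameter $\eps$, and an approximate form, which allows an additional slack $\delta$. The pure form is the stronger promise, and for some tasks it is much more expensive. It is therefore useful to know, for a given task, what the slack buys.

This paper answers that question for synthetic data. The curator publishes artificial records once, and analysts may then evaluate any number of statistics on them at no further cost in privacy. Since these statistics are not known in advance, accuracy has to hold uniformly over a large class of queries.

\subsection{Differentially private synthetic data}

Let $\Omega=[-1,1]^d$. A dataset $X=(x_1,\dots,x_n)\in\Omega^n$ is identified with its empirical measure $p_X=\frac1n\sum_i\delta_{x_i}$. The task is to produce a private dataset $Y$ such that $\int f\dd p_Y$ is close to $\int f\dd p_X$ for every query $f$ in the class.

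For Lipschitz queries the error is the Wasserstein distance $W_1(p_X,p_Y)$. Under pure DP its optimal order is $(\eps n)^{-1/d}$ for $d\ge2$ \cite{BSV24,HVZ23}. On the interval, Boedihardjo, Strohmer and Vershynin \cite{BSV24} obtained $\log^{3/2}(\eps n)/(\eps n)$ under pure DP. Musco et al.\ \cite{MMRS25} obtained $\log(\eps n)\sqrt{\log(1/\delta)}/(\eps n)$ under approximate DP by matching noisy Chebyshev moments. Recent refinements adapt to the geometry of the data \cite{He26,ZAYA26}.

Smoother queries permit smaller errors. For queries with $k$ bounded derivatives, Wang et al.\ \cite{Wang16} proved the rate $n^{-k/(2d+k)}$ under pure DP. Ding, He and Zhu \cite{DHZ26a} extended Chebyshev moment matching to this class. For $\delta>0$ they proved the upper bound
\begin{equation}\label{eq:old}
 (Ck)^kd^{\max\{1,k/2\}}\left(\frac{\sqrt{\log(1.25/\delta)}}{\eps n}\right)^{\min\{1,k/d\}},
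\end{equation}
with an extra factor $\log(\eps n)$ when $k=d$. They also proved the lower bound $c_k(\eps n)^{-\min\{1,k/d\}}$ for $\delta\lesssim\eps$, and posed the optimal rate under pure DP as an open question. Their later paper \cite{DHZ26b} treats kernel, sliced Wasserstein and ReLU query classes, again for $\delta>0$ and up to logarithmic factors. In the local model of privacy, critical rates for Sobolev queries are studied in \cite{LCH26}.

The logarithms at $k=d$ are related to private continual counting. For that problem, Bairaktari, Dahl and Larsen \cite{BDL26} and Harrison and Leeman \cite{HL26} recently proved tight lower bounds on the maximum error, and \cite{HL26} did so for the mean squared error as well. On the interval, these two criteria correspond to the $L^\infty$ and $L^2$ norms of the error in the distribution function. The distance $W_1$ is the smaller $L^1$ norm, so their theorems do not bound it from below.

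The bounds of \cite{DHZ26a} thus leave gaps in $\delta$, in $\log(\eps n)$ and in $d$, and the upper bound is vacuous at $\delta=0$. We ask:
\begin{center}
\emph{What is the minimax error for $k$-smooth queries as a function of $n$, $d$, $\eps$ and $\delta$ jointly?}
\end{center}

\subsection{Main results}

\begin{definition}[Differential privacy]
A randomized algorithm $\cM$ on $\Omega^n$ is $(\eps,\delta)$-DP if
$\PP(\cM(X)\in\cE)\le e^\eps\,\PP(\cM(X')\in\cE)+\delta$
for every event $\cE$ and all $X,X'$ that differ in at most one entry.
\end{definition}

We use the query class and the metric of \cite{DHZ26a}. For an integer $k\ge1$ and a finite signed measure $\nu$ on $\Omega$, let
\[
 \cF_k=\Big\{f\in C^k(\Omega):\max_{|\alpha|\le k}\|\partial^\alpha f\|_\infty\le1\Big\},\qquad
 \|\nu\|_{(k)}=\sup_{f\in\cF_k}\Big|\int f\dd\nu\Big|,
\]
and $d_k(p,q)=\|p-q\|_{(k)}$. Throughout, $0\le\eps\le1$, $0\le\delta\le1/2$ and $\eps+\delta>0$. Put
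\[
 N=(\eps+\delta)n,\qquad L=\log(e+N),\qquad \ell=\log(e+\eps/\delta),\qquad \gamma_{k,d}=d^{\max\{1,k/2\}},
\]
with $\ell=\infty$ if $\delta=0$, and define
\[
 \rho_k=\begin{cases}
 N^{-k/d}&\text{if }k<d,\\[2pt]
 N^{-1}L\sqrt{\min\{L,\ell\}}&\text{if }k=d,\\[2pt]
 N^{-1}&\text{if }k>d.
 \end{cases}
\]
The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless a subscript or the text says otherwise.

\begin{theorem}[Synthetic data for all orders of smoothness]\label{thm:upper}
Let $\kappa\in\{1,\dots,d\}$. Algorithm~\ref{alg} is $(\eps,\delta)$-DP, runs in time $O(dn)+n^{O(\kappa)}$, and outputs a dataset $Y\in\Omega^n$. For every $X\in\Omega^n$ and every $k\ge1$ with $\min\{k,d\}\le\kappa$,
\[
 \E\,d_k(p_X,p_Y)\le(Ck)^k\,\gamma_{k,d}\,\rho_k .
\]
In particular, with $\kappa=d$ the same output satisfies this bound for all $k\ge1$.
\end{theorem}

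The parameter $\kappa$ only sets the resolution of the grid that carries the output. Running times are counted in real arithmetic with exact sampling.

\begin{remark}[Comparison with \cite{DHZ26a}]
Theorem~\ref{thm:upper} has the same leading constant as \eqref{eq:old}, and it covers $\delta=0$. It removes the factor involving $\log(1/\delta)$ when $k\ne d$, and caps it at $\sqrt L$ when $k=d$. The output has $n$ records, whereas \cite{DHZ26a} uses $\lceil(\eps n)^2\rceil$ records when $2k\ge d$.
\end{remark}

The next theorem shows that no dependence on $n$, $d$, $\eps$ or $\delta$ in Theorem~\ref{thm:upper} can be improved, apart from the trivial bound $d_k\le2$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
For each $k\ge1$ there is $c_k>0$ with the following property. For all $n,d,\eps,\delta$, every $(\eps,\delta)$-DP algorithm $\cM$ that outputs a finite signed measure on $\Omega$ satisfies
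\[
 \sup_{X\in\Omega^n}\E\,d_k\big(p_X,\cM(X)\big)\ge c_k\min\{1,\ \gamma_{k,d}\,\rho_k\}.
\]
In particular, this holds for synthetic datasets of any size.
\end{theorem}

The minimax error is therefore $\min\{1,\gamma_{k,d}\rho_k\}$, up to constants depending only on $k$. When $k\ge d$, the factor $\gamma_{k,d}$ can be absorbed into those constants. We do not determine the best dependence on $k$, and we do not treat $\eps>1$.

On $[-1,1]$, a $1$-Lipschitz function that vanishes at $0$ is a uniform limit of functions in $\cF_1$. Hence $d_1=W_1$ there, by Kantorovich--Rubinstein duality, and we obtain the following.

\begin{corollary}[Wasserstein distance on the interval]
For $d=1$, the minimax expected $W_1$ error of $(\eps,\delta)$-DP synthetic data is of order $\min\{1,\,N^{-1}L\sqrt{\min\{L,\ell\}}\}$. For $\delta=0$ and $\eps n\ge2$ it is of order $\log^{3/2}(\eps n)/(\eps n)$, which matches the upper bound of \cite{BSV24}.
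\end{corollary}

\paragraph{Technical overview}
The algorithm fits a measure to noisy Chebyshev moments, as in \cite{MMRS25,DHZ26a}. These moments have large $\ell_1$-sensitivity, so we do not perturb them directly. We compute them from Fej\'er-smoothed histograms at dyadic scales, and add the noise to the histograms, whose $\ell_1$-sensitivity is $2/n$. Dividing a privacy budget among localized scales is an idea from \cite{BSV24,HVZ23}, and it is used with wavelets and Gaussian noise in \cite{DHZ26b}. Our allocation favors both the coarsest and the finest scales, and keeps a uniform share for those in between. One least-squares fit is then optimal for all $k$. We round the fit to $n$ records with the Gram--Schmidt walk \cite{BDGL19}. See \cite{BJ25} for a related use of discrepancy in numerical integration.

For $k\ne d$, the lower bound is an Assouad argument in the style of \cite{ASZ21,DHZ26a}. The factor $\gamma_{k,d}$ comes from supporting the bump functions on $\ell_1$ or $\ell_2$ balls instead of cubes.

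For $k=d$, we use a clipped martingale score on a tree to locate a group of changed records. This attack is due to Harrison and Leeman \cite{HL26}, building on \cite{BDL26,GKKMW23}. The way that $\eps+\delta$ and $\min\{L,\ell\}$ enter our rate also agrees with \cite{HL26}. They control the clipping by a variance or range potential, which is not available for $d_k$. Our replacement is Lemma~\ref{lem:stop}, proved by a stopping-time construction of Calder\'on--Zygmund type. It shows in every dimension that a measure with small $\|\cdot\|_{(d)}$ norm has few large coefficients on the tree.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:ipm} bounds $d_k$ by Chebyshev moments. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. The remaining proofs are in Appendices~\ref{app:noise}--\ref{app:ipm}, and the running time is verified in Appendix~\ref{app:time}.

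\section{Preliminaries}\label{sec:prelim}

\subsection{Differential privacy}

We use basic composition and invariance under post-processing \cite{DR14}. The $\ell_p$-sensitivity of a map $F:\Omega^n\to\R^D$ is the supremum of $\|F(X)-F(X')\|_p$ over $X,X'$ that differ in one entry. The following calibration is standard, and we verify its constants in Appendix~\ref{app:noise}.

\begin{lemma}[Laplace and Gaussian mechanisms]\label{lem:noise}
Adding independent noise to each coordinate of $F(X)$ is $(\eps,\delta)$-DP in each of the following cases.
\begin{enumerate}
\item The noise is Laplace with scale $1$, and the $\ell_1$-sensitivity is at most $\eps+\delta$.
\item The noise is standard Gaussian, $\delta>0$, and the $\ell_2$-sensitivity is at most $(\eps+\delta)/(8\sqrt\ell)$.
\end{enumerate}
\end{lemma}

\subsection{Chebyshev moments and smoothed histograms}

For $K\in\mathbb Z_{\ge0}^d$ let $T_K(x)=\prod_{i=1}^d\cos(K_i\arccos x_i)$. The Chebyshev coefficients $c_K$ of a function $f$ on $\Omega$ are the coefficients in the cosine series
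\[
 f(\cos\theta_1,\dots,\cos\theta_d)=\sum_Kc_K\prod_i\cos(K_i\theta_i).
\]
We group the nonzero frequencies into the shells $\cK_j=\{K:2^{j-1}<\|K\|_\infty\le2^j\}$, $j\ge0$, and write
\[
 \mu_j(\nu)=\Big(\int T_K\dd\nu\Big)_{K\in\cK_j}.
\]

Fix $j$ and let $b=2^j$. Let $F_j(s)=\sum_{|l|<2b}(1-\frac{|l|}{2b})e^{\mathrm ils}\ge0$ be the Fej\'er kernel, and let $\Theta_j=\frac{2\pi}{4b}\{0,\dots,4b-1\}^d$. Define vectors in $\R^{\Theta_j}$ by
\[
 w_j(x)=\Big(\prod_{i=1}^d\frac{F_j(\vartheta_i-\arccos x_i)}{4b}\Big)_{\vartheta\in\Theta_j},\qquad h_j(\nu)=\int w_j\dd\nu .
\]
Define a linear map $D_j:\R^{\Theta_j}\to\R^{\cK_j}$ by
\[
 (D_jh)_K=\frac1{\lambda_{j,K}}\sum_{\vartheta\in\Theta_j}h_\vartheta\prod_i\cos(K_i\vartheta_i),\qquad
 \lambda_{j,K}=\prod_i\Big(1-\frac{K_i}{2b}\Big)\ge2^{-d}.
\]

\begin{lemma}[Moments from histograms]\label{lem:hist}
Each $w_j(x)$ is a probability vector, and $D_jh_j(\nu)=\mu_j(\nu)$. If a random vector $Z\in\R^{\Theta_j}$ satisfies $\E\langle Z,u\rangle^2\le\sigma^2\|u\|_2^2$ for all $u$, then
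\[
 \E\|D_jZ\|_2^2\le32^d\,4^{jd}\sigma^2 .
\]
\end{lemma}

\begin{proof}
First let $d=1$ and $0\le K\le b$. If $|l|<2b$, then $|l+K|<4b$, so the average of $e^{\mathrm i(l+K)\vartheta}$ over $\Theta_j$ vanishes unless $l=-K$. Therefore
\[
 \frac1{4b}\sum_\vartheta F_j(\vartheta-\theta)e^{\mathrm iK\vartheta}=\Big(1-\frac K{2b}\Big)e^{\mathrm iK\theta}.
\]
Take real parts and multiply over the coordinates. For all $K\in\{0,\dots,b\}^d$ this gives
\[
 \sum_\vartheta w_j(x)_\vartheta\prod_i\cos(K_i\vartheta_i)=\lambda_{j,K}T_K(x).
\]
The case $K=0$ is the first claim, and the case $K\in\cK_j$ is the second. Finally, $D_j$ has at most $2^{(j+1)d}$ rows, each of squared norm at most $4^d|\Theta_j|=4^d2^{(j+2)d}$.
\end{proof}

\subsection{Subgaussian rounding}

The Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL19} rounds a fractional coloring so that the error is subgaussian with an absolute constant. We need only the following consequence, stated for $\{0,1\}$ in place of $\{-1,1\}$.

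\begin{lemma}[Gram--Schmidt walk \cite{BDGL19}]\label{lem:gs}
Given $v_1,\dots,v_M\in\R^D$ with $\|v_i\|_2\le1$ and $y\in[0,1]^M$, a polynomial-time randomized algorithm outputs $\zeta\in\{0,1\}^M$ such that
\[
 \E\Big\langle\sum_i(\zeta_i-y_i)v_i,\,u\Big\rangle^2\le C\|u\|_2^2\qquad\text{for all }u\in\R^D .
\]
\end{lemma}

\section{Integral probability metric and Chebyshev moments}\label{sec:ipm}

To obtain the correct dependence on the dimension we need the following form of Jackson's theorem. It is proved in Appendix~\ref{app:jackson}.

\begin{lemma}[Jackson's theorem with explicit dimension dependence]\label{lem:jackson}
Let $k,m\ge1$, and let $f\in\cF_k$ have Chebyshev coefficients $c_K$. There is a polynomial $\tilde f=\sum_{K\in\{0,\dots,m\}^d}\tilde c_KT_K$ such that $|\tilde c_K|\le|c_K|$ for all $K$ and
\[
 \|f-\tilde f\|_\infty\le(Ck)^k\gamma_{k,d}\,m^{-k}.
\]
\end{lemma}

\begin{remark}
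The corresponding lemma in \cite{DHZ26a} is stated with $d$ in place of $\gamma_{k,d}$. For $k\ge3$ that form cannot hold. It would let us replace $\gamma_{k,d}$ by $d$ in Theorem~\ref{thm:upper}, which contradicts Theorem~\ref{thm:lower} when $N\asymp d^d$ and $d\to\infty$. The constant in \eqref{eq:old} already contains $\gamma_{k,d}$.
\end{remark}

The next bound is a version for signed measures of the moment comparison in \cite{MMRS25,DHZ26a}. It is proved in Appendix~\ref{app:ipm}. We write $|\nu|(\Omega)$ for the total variation norm.

\begin{theorem}[$d_k$ from dyadic blocks of moments]\label{thm:ipm}
For every finite signed measure $\nu$ on $\Omega$ and all $k\ge1$, $J\ge0$,
\[
 \|\nu\|_{(k)}\le|\nu(\Omega)|+(Ck)^k\bigg[\gamma_{k,d}\,2^{-Jk}\,|\nu|(\Omega)+2^d\Big(\sum_{j=0}^J4^{-jk}\|\mu_j(\nu)\|_2^2\Big)^{1/2}\bigg].
\]
\end{theorem}

\section{DP synthetic data generation for smooth queries}\label{sec:alg}

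If $N<16^d$, the algorithm returns $n$ copies of the origin. The error is then at most $2$, while $\rho_k\ge16^{-k}$ in all three cases, so Theorem~\ref{thm:upper} holds. From now on assume $N\ge16^d$. Let $J=\lfloor\log_2(N^{1/d}/16)\rfloor$, and for $0\le j\le J$ set
\begin{equation}\label{eq:params}
\begin{gathered}
 a_j=\frac1{12}\Big(2^{-j/2}+2^{-(J-j)/2}+\frac4{J+1}\Big),\\
 \sigma_j=\frac{32}N\min\Big\{\frac1{a_j},\sqrt{\frac\ell{a_j}}\Big\},\qquad
 \omega_j=\frac{a_j}{32^d\,4^{jd}\sigma_j^2}.
\end{gathered}
\end{equation}
Here $a_j$ is the share of the privacy budget given to scale $j$, $\sigma_j$ bounds the noise at that scale, and $\omega_j$ is its weight in the fit. Since $\sum_{i\ge0}2^{-i/2}<4$, we have $\sum_ja_j\le1$.

\begin{algorithm}[ht]
\caption{Moment matching from private multiscale histograms}\label{alg}
\textbf{Input:} $X\in\Omega^n$, privacy parameters $\eps,\delta$, and $\kappa\in\{1,\dots,d\}$.
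\begin{enumerate}
\item Split $\Omega$ into $\lceil N^{\kappa/d}\rceil^d$ congruent cubes, and let $\cG$ be the set of their centers. Move each record to the center of its cube, and call the result $\tilde X$.
\item For $0\le j\le J$ compute $\hat\mu_j=D_j\big(h_j(p_{\tilde X})+Z_j\big)$. All noise coordinates are independent. Those of $Z_j$ are Laplace with scale $4/(Na_j)$ if $a_j\ell\ge1$, and $\mathcal N(0,\sigma_j^2)$ otherwise.
\item Find a probability measure $q=\sum_{x\in\cG}q_x\delta_x$ that minimizes $\sum_{j=0}^J\omega_j\|\mu_j(q)-\hat\mu_j\|_2^2$ up to additive error $1$.
\item Apply Lemma~\ref{lem:gs} to the numbers $y_x=nq_x-\lfloor nq_x\rfloor$ and the vectors
\[
 v_x=2^{-1/2}\big(1,\sqrt{a_0}\,w_0(x),\dots,\sqrt{a_J}\,w_J(x)\big),\qquad x\in\cG .
\]
Take $\lfloor nq_x\rfloor+\zeta_x$ copies of each $x\in\cG$.
\item Delete records, or add copies of the origin, until exactly $n$ remain.
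\end{enumerate}
\textbf{Output:} the resulting dataset $Y$.
\end{algorithm}

\subsection{Privacy}

Step 1 acts on each record separately. Since $w_j(x)$ is a probability vector, replacing one record changes $h_j(p_{\tilde X})$ by at most $2/n$ in $\ell_1$ and by at most $\sqrt2/n$ in $\ell_2$.

Concatenate the histograms at the Laplace scales, each divided by its noise scale. The $\ell_1$-sensitivity of the result is at most
\[
 \sum_j\frac{Na_j}4\cdot\frac2n\le\frac{\eps+\delta}2 .
\]
Gaussian scales occur only if $\delta>0$, and at those scales $\sigma_j=32\sqrt{\ell/a_j}/N$. The corresponding concatenation has squared $\ell_2$-sensitivity at most
\[
 \sum_{j:\,a_j\ell<1}\frac2{n^2\sigma_j^2}\le\frac{(\eps+\delta)^2}{512\,\ell}\le\Big(\frac{\eps+\delta}{16\sqrt\ell}\Big)^2 .
\]
The value of $\ell$ is the same for $(\eps/2,\delta/2)$ as for $(\eps,\delta)$. By Lemma~\ref{lem:noise}, each of the two releases is $(\eps/2,\delta/2)$-DP. Everything else is post-processing, so the algorithm is $(\eps,\delta)$-DP.

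\subsection{Accuracy}

Define the seminorm $\|\nu\|_\omega^2=\sum_{j=0}^J\omega_j\|\mu_j(\nu)\|_2^2$. It does not depend on $k$.

\medskip\noindent\textbf{(1) Error in Step 1.}
Each coordinate of each record moves by at most $N^{-\kappa/d}$. As $\kappa\ge\min\{k,d\}$,
\begin{equation}\label{eq:grid}
 d_k(p_X,p_{\tilde X})\le d\,N^{-\kappa/d}\le\gamma_{k,d}\,\rho_k .
\end{equation}

\noindent\textbf{(2) Error in Steps 2 and 3.}
The coordinates of $Z_j$ are independent and centered, with variance at most $\sigma_j^2$. Let $\Xi=\sum_j\omega_j\|D_jZ_j\|_2^2$. Lemma~\ref{lem:hist} and \eqref{eq:params} give $\E\,\Xi\le\sum_ja_j\le1$. The measure $p_{\tilde X}$ is feasible in Step 3 and has objective value $\Xi$, so $q$ has objective value at most $\Xi+1$. By the triangle inequality,
\begin{equation}\label{eq:fit}
 \E\|q-p_{\tilde X}\|_\omega\le\E\big(\sqrt\Xi+\sqrt{\Xi+1}\big)\le3 .
\end{equation}

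\noindent\textbf{(3) Error in Steps 4 and 5.}
We have $\|v_x\|_2^2\le\frac12(1+\sum_ja_j)\le1$, so Lemma~\ref{lem:gs} applies. Let $q'=\frac1n\sum_x(\lfloor nq_x\rfloor+\zeta_x)\delta_x$, so that $q'-q=\frac1n\sum_x(\zeta_x-y_x)\delta_x$. Applying the lemma to each block of coordinates, conditionally on $q$, gives
\[
 \E\big(q'(\Omega)-1\big)^2\le\frac C{n^2},\qquad
 \E\langle h_j(q'-q),u\rangle^2\le\frac{C\|u\|_2^2}{a_jn^2}\le C\sigma_j^2\|u\|_2^2 .
\]
The last inequality uses $\sigma_j\ge32/(N\sqrt{a_j})$ and $N\le2n$. By Lemma~\ref{lem:hist},
\begin{equation}\label{eq:round}
 \E\|q'-q\|_\omega^2\le C\sum_ja_j\le C .
\end{equation}
Step 5 adds or deletes $n|q'(\Omega)-1|$ records, and so
\begin{equation}\label{eq:fix}
 \E\|p_Y-q'\|_{(k)}\le C/n .
\end{equation}

\noindent\textbf{(4) Total error.}
Put $\nu=q'-p_{\tilde X}$. We have $\E|\nu(\Omega)|\le C/n$ and $\E|\nu|(\Omega)\le C$. By \eqref{eq:fit} and \eqref{eq:round}, also $\E\|\nu\|_\omega\le C$. Since $2\sqrt{32}<16$, the definition of $\omega_j$ gives
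\[
 2^d\Big(\sum_{j=0}^J4^{-jk}\|\mu_j(\nu)\|_2^2\Big)^{1/2}\le\Gamma_k\|\nu\|_\omega,\qquad
 \Gamma_k:=16^d\max_{0\le j\le J}2^{j(d-k)}\frac{\sigma_j}{\sqrt{a_j}} .
\]
Theorem~\ref{thm:ipm}, together with \eqref{eq:grid} and \eqref{eq:fix}, now yields
\begin{equation}\label{eq:total}
 \E\,d_k(p_X,p_Y)\le\gamma_{k,d}\,\rho_k+\frac Cn+(Ck)^k\big(\gamma_{k,d}\,2^{-Jk}+\Gamma_k\big).
\end{equation}
Here $1/n\le2/N\le2\rho_k$ and $2^{-Jk}\le32^kN^{-k/d}\le32^k\rho_k$. It remains to show that $\Gamma_k\le C^k\rho_k$. Recall that
\[
 \frac{\sigma_j}{\sqrt{a_j}}=\frac{32}N\min\big\{a_j^{-3/2},\ \sqrt\ell\,a_j^{-1}\big\}.
\]
\begin{enumerate}
\item Let $k<d$. Then $2^{j(d-k)}\le2^{J(d-k)}2^{-(J-j)}$ and $a_j^{-3/2}\le C2^{3(J-j)/4}$. Since $(16\cdot2^J)^d\le N$,
\[
 \Gamma_k\le C\,\frac{(16\cdot2^J)^d}N\,2^{-Jk}\le C2^{-Jk}\le C^k\rho_k .
\]
\item Let $k=d$. Then $a_j^{-1}\le3(J+1)\le CL$, so $\Gamma_k\le C\,16^kN^{-1}L\sqrt{\min\{L,\ell\}}$.
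\item Let $k>d$. Then $2^{j(d-k)}\le2^{-j}$ and $a_j^{-3/2}\le C2^{3j/4}$, so $\Gamma_k\le C\,16^kN^{-1}$.
\end{enumerate}
Substituting into \eqref{eq:total} proves the accuracy bound in Theorem~\ref{thm:upper}. \qed

\begin{remark}[Output size]
The analysis of Steps 4 and 5 uses only $N\le2n$. The same bound therefore holds for any prescribed output size of at least $N/2$.
\end{remark}

\appendix

\section{Minimax lower bound}\label{app:lower}

Fix an $(\eps,\delta)$-DP algorithm $\cM$, and let $\cR=\sup_X\E\,d_k(p_X,\cM(X))$.

\subsection{Group privacy}

\begin{lemma}\label{lem:group}
Let $b$ be a real number with $1\le b\le\ell$, and let $t_b=\max\{1,\lfloor b/(8(\eps+\delta))\rfloor\}$. Then
\[
 \frac b{16(\eps+\delta)}\le t_b\le\frac{2b}{\eps+\delta}.
\]
If $X$ and $X'$ differ in at most $t_b$ entries, then for every event $\cE$,
\[
 \PP(\cM(X)\in\cE)\le e^b\,\PP(\cM(X')\in\cE)+\tfrac12 .
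\]
\end{lemma}

\begin{proof}
The bounds on $t=t_b$ follow from $\max\{1,\lfloor x\rfloor\}\ge x/2$ and $\eps+\delta\le2$. If $t=1$, the second claim holds because $\eps\le1\le b$ and $\delta\le1/2$. Otherwise $t(\eps+\delta)\le b/8$. Applying the definition of privacy $t$ times gives the factor $e^{t\eps}\le e^b$ and an additive term at most $t\delta e^{t\eps}$. This term vanishes if $\delta=0$. If $\delta>0$, then $be^{b/8}\le e^b\le e+\eps/\delta\le e(\eps+\delta)/\delta$, and therefore
\[
 t\delta e^{t\eps}\le\frac\delta{\eps+\delta}\cdot\frac{be^{b/8}}8\le\frac e8<\frac12 .\qedhere
\]
\end{proof}

\subsection{Test functions at a single scale}

\begin{lemma}[Bumps on balls]\label{lem:bumps}
For every $M\ge1$ there are points $y_0,\dots,y_M\in\Omega$ and functions $f_1,\dots,f_M\in\cF_k$ with disjoint supports such that $f_i(y_{i'})=0$ for $i'\ne i$ and
\[
 f_i(y_i)\ge c_k\min\{1,\ \gamma_{k,d}(M+1)^{-k/d}\}.
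\]
\end{lemma}

\begin{proof}
If $k=1$, use the $\ell_1$ norm and put $\Lambda=d$. If $k\ge2$, use the $\ell_2$ norm and put $\Lambda=\sqrt d$. In both cases $\Lambda^k=\gamma_{k,d}$. The two unit balls have volumes at most $(2e/d)^d$ and $(2\pi e/d)^{d/2}$ respectively, and hence at most $(6/\Lambda)^d$.

Let $s=\min\{1,\Lambda(M+1)^{-1/d}/6\}$. The balls of radius $2s$ around a maximal $2s$-separated subset of $\Omega$ cover $\Omega$. Such a subset therefore has at least $(\Lambda/(6s))^d\ge M+1$ points. Choose $y_0,\dots,y_M$ among them.

It suffices to find a smooth $\psi$, supported in the open ball of radius $s$, with all derivatives of order at most $k$ bounded by $1$ and $\psi(0)\ge c_ks^k$. We then take $f_i=\psi(\cdot-y_i)$.

For $k=1$, convolve $(s/2-\|x\|_1)_+$ with a smooth probability density supported in the $\ell_1$ ball of radius $s/4$. This gives $\psi(0)\ge s/4$.

For $k\ge2$, fix a smooth $\chi:\R\to\R$ with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty)$. A partial derivative of $u\mapsto\chi(\|u\|_2^2)$ of order at most $k$ is a sum of at most $k!$ terms. Each term is a derivative of $\chi$ times at most $k$ factors of the form $2u_i$ or $2$. As $|u_i|\le1$ on the support, these derivatives are bounded by a constant $C_k$ that does not depend on $d$. Take $\psi(x)=C_k^{-1}s^k\chi(\|x\|_2^2/s^2)$.
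\end{proof}

\begin{proposition}[Assouad-type bound]\label{prop:assouad}
For all $k$ and $d$,
\[
 \cR\ge c_k\min\{1,\gamma_{k,d}N^{-k/d}\}\qquad\text{and}\qquad\cR\ge c_k\min\{1,N^{-1}\}.
\]
\end{proposition}

\begin{proof}
Let $t=\min\{n,t_1\}$, with $t_1$ from Lemma~\ref{lem:group}. Then $n/t\le\max\{1,16N\}$. Let $1\le M\le n/t$, and reserve $M$ disjoint blocks of $t$ entries. For $\theta\in\{0,1\}^M$, let $X^\theta$ equal $y_i$ on block $i$ whenever $\theta_i=1$, and equal $y_0$ in all other entries. Every sum $\sum_i\pm f_i$ lies in $\cF_k$, so
\[
 d_k\big(p_{X^\theta},\cM(X^\theta)\big)\ge\sum_{i=1}^M\Big|\int f_i\dd\cM(X^\theta)-\theta_i\tau_i\Big|,\qquad\tau_i=\frac tnf_i(y_i).
\]
Guess $\theta_i=1$ exactly when $\int f_i\dd\cM(X^\theta)\ge\tau_i/2$. A wrong guess makes the $i$th term at least $\tau_i/2$. Fix the other coordinates of $\theta$, and let $\pi_0,\pi_1$ be the probabilities of a wrong guess when $\theta_i=0,1$. Lemma~\ref{lem:group} gives $1-\pi_1\le e\pi_0+1/2$, and hence $\pi_0+\pi_1\ge1/(2e)$. Averaging over $\theta$, we obtain
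\[
 \cR\ge\frac1{8e}\sum_i\tau_i\ge c_k\,\frac{Mt}n\min\{1,\gamma_{k,d}(M+1)^{-k/d}\}.
\]
For the first claim take $M=\lfloor n/t\rfloor$, so that $Mt/n\ge1/2$ and $M+1\le32\max\{1,N\}$. For the second take $M=1$.
\end{proof}

\subsection{Test functions at many scales}

In this subsection and the next, $k=d$ and constants may depend on $d$.

Let $\cD_j$ be the family of half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d\subset\Omega$. A cube $Q\in\cD_j$ has volume $|Q|=2^{-jd}$ and lower corner $x_Q$. For a function $\psi$ supported in $(0,1)^d$, write $\psi_Q(x)=\psi(2^j(x-x_Q))$. For an integer $H\ge1$, let $\cT=\bigcup_{j<H}\cD_j$.

Put $\eta=1/60$. Fix $\varphi\in C_c^\infty((0,1)^d)$ with $|\varphi|\le1$ such that
\begin{equation}\label{eq:phi}
 \varphi\ge0\text{ on }\{u_1\ge\tfrac12\},\qquad\varphi\le0\text{ on }\{u_1<\tfrac12\},\qquad
 \big|\{u\in[0,1)^d:|\varphi(u)|<1\}\big|\le\eta .
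\end{equation}
A difference of two smooth cutoff functions, one in each half of the cube, has these properties.

\begin{lemma}[Few large coefficients]\label{lem:stop}
There is $C_*=C_*(d)$ such that for every finite signed measure $\nu$, every $H\ge1$ and every $\tau>0$,
\[
 \sum_{Q\in\cT}|Q|\,\one\Big\{\Big|\int\varphi_Q\dd\nu\Big|>\tau\Big\}\le\eta H+\frac{C_*\sqrt H}\tau\,\|\nu\|_{(d)} .
\]
\end{lemma}

\begin{proof}
Let $s_Q\in\{\pm1\}$ be the sign of $\int\varphi_Q\dd\nu$. We test $\nu$ against
\[
 f=\sum_{Q\text{ active}}s_Q|Q|\,\varphi_Q ,
\]
where the active cubes are chosen so that the derivatives of $f$ are $O(\sqrt H)$.

\textbf{(i) The stopping rule.}
Let $\Psi=(\partial^\alpha\varphi)_{|\alpha|=d}$. This vector-valued function has integral zero. Because $|Q|=2^{-jd}$ for $Q\in\cD_j$, the vector of derivatives of order $d$ of $|Q|\varphi_Q$ is exactly $\Psi_Q$.

Let $\Lambda$ be a constant to be chosen, and put $P_0=0$. For $j=0,\dots,H-1$ in turn, call $Q\in\cD_j$ \emph{active} if all its strict ancestors are active and $|P_j(x_Q)|\le\Lambda\sqrt H$. Then set
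\[
 G_j=\sum_{Q\in\cD_j\text{ active}}s_Q\Psi_Q,\qquad P_{j+1}=P_j+G_j .
\]
The root is active, and $P_H=(\partial^\alpha f)_{|\alpha|=d}$. The terms of $G_j$ have disjoint supports. Hence $|G_j|\le C$, and $G_j$ is $C2^j$-Lipschitz. Summing over the levels, $P_j$ is $C2^j$-Lipschitz too. So there is a constant $C_1$, independent of $\Lambda$, that bounds both $|G_j|$ and the oscillation of $P_j$ on each cube of $\cD_j$.

\textbf{(ii) Bounds on derivatives.}
For $x\in[0,1)^d$, let $j(x)$ be the last level at which the cube containing $x$ is active. Then $P_H(x)=P_{j(x)}(x)+G_{j(x)}(x)$, so
\[
 |P_H(x)|\le\Lambda\sqrt H+2C_1 .
\]
For $|\alpha|<d$ we have $\|\partial^\alpha f\|_\infty\le C\sum_j2^{-j(d-|\alpha|)}\le C$. Thus $f/(C_*\sqrt H)\in\cF_d$ for some $C_*$ depending only on $d$ and $\Lambda$. It follows that
\begin{equation}\label{eq:active}
 \sum_{Q\text{ active}}|Q|\,\Big|\int\varphi_Q\dd\nu\Big|=\int f\dd\nu\le C_*\sqrt H\,\|\nu\|_{(d)} .
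\end{equation}

\textbf{(iii) Few cubes are inactive.}
The function $G_j$ has integral zero on each $Q\in\cD_j$. For $i<j$ this gives
\[
 \Big|\int G_i\cdot G_j\Big|=\Big|\sum_{Q\in\cD_j}\int_Q\big(G_i-G_i(x_Q)\big)\cdot G_j\Big|\le C2^{i-j}.
\]
Therefore $\int|P_H|^2\le C_2H$, with $C_2$ independent of $\Lambda$.

Let $E=\{x\in[0,1)^d:j(x)<H-1\}$. Every inactive cube of $\cT$ is contained in $E$. For $x\in E$, let $Q$ be the cube of level $j(x)+1$ that contains $x$. It is inactive and its ancestors are active, so $|P_{j(x)+1}(x_Q)|>\Lambda\sqrt H$. Hence
\[
 |P_H(x)|=|P_{j(x)+1}(x)|>\Lambda\sqrt H-C_1 .
\]
Choose $\Lambda\ge2C_1$ with $4C_2/\Lambda^2\le\eta$. Chebyshev's inequality gives $|E|\le\eta$. The inactive cubes of each level are disjoint subsets of $E$, so they contribute at most $\eta H$ to the sum in the lemma. By \eqref{eq:active}, the active cubes contribute at most $C_*\sqrt H\|\nu\|_{(d)}/\tau$.
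\end{proof}

\subsection{The critical case}

The following proof adapts the score argument of \cite{HL26}, with Lemma~\ref{lem:stop} controlling the clipping.

\begin{proposition}\label{prop:critical}
If $k=d$ and $N\ge2^{1024d}$, then $\cR\ge c_d\,N^{-1}L\sqrt{\min\{L,\ell\}}$.
\end{proposition}

\begin{proof}
Set
\[
 H=\Big\lfloor\frac{\log_2N}{2d}\Big\rfloor,\qquad b=\min\Big\{\frac H{512},\ell\Big\},\qquad t=t_b,\qquad\sigma=t\sqrt{\frac H{512\,b}} .
\]
Then $H\ge512$, $1\le b\le\ell$ and $t\le\sigma$. We will show that
\begin{equation}\label{eq:goal}
 \cR>\frac{\eta\,\sigma\sqrt H}{C_*\,n}.
\end{equation}
This suffices. Indeed, Lemma~\ref{lem:group} gives $\sigma\sqrt H/n\ge cH\sqrt b/N$, and we have $H\ge cL$ and $b\ge c\min\{L,\ell\}$. Suppose that \eqref{eq:goal} fails.

\medskip\noindent\textbf{Step 1: The input datasets.}
Call the cubes $v\in\cD_H$ leaves. Let $Q_j(v)\in\cD_j$ be the ancestor of $v$ at level $j$, and let $V$ be a uniformly random leaf. In each leaf $v$, choose a point $z_v$ that minimizes the number of $j<H$ with $|\varphi_{Q_j(v)}(z_v)|<1$. The minimum is at most the average over the leaf, so \eqref{eq:phi} gives
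\begin{equation}\label{eq:points}
 \E\,\#\{j<H:|\varphi_{Q_j(V)}(z_V)|<1\}\le\eta H .
\end{equation}

Reserve a block of $10t$ entries for each leaf. There is room for these blocks: both $H$ and $2^{dH}$ are at most $\sqrt N$, so
\[
 10t\,2^{dH}\le20b\,2^{dH}\,n/N\le H2^{dH}\,n/N\le n .
\]
For $u\in\{0,\dots,10\}^{\cD_H}$, define $X(u)$ as follows. The first $tu_v$ entries of block $v$ equal $z_v$. All other entries equal $(-1,\dots,-1)$, where every $\varphi_Q$ vanishes. Write $\one_v$ for the unit vector at $v$. Then $X(u)$ and $X(u+\one_v)$ differ in $t$ entries.

Let $\Phi(x)=(\varphi_Q(x))_{Q\in\cT}$, and define vectors in $\R^\cT$ by
\[
 A(u)=n\int\Phi\dd p_{X(u)}=t\sum_vu_v\Phi(z_v),\qquad\hat A(u)=n\int\Phi\dd\cM(X(u)),\qquad Z(u)=\hat A(u)-A(u).
\]
Let $U$ be uniform on $\{0,\dots,9\}^{\cD_H}$. Take $U$, $V$ and the randomness of $\cM$ to be independent. In particular, $Z(U)$ is independent of $V$.

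Apply Lemma~\ref{lem:stop} to $\nu=\cM(X(U))-p_{X(U)}$ with $\tau=\sigma/n$. Since \eqref{eq:goal} fails,
\begin{equation}\label{eq:large}
 \E\,\#\{j<H:|Z(U)_{Q_j(V)}|>\sigma\}=\E\sum_{Q\in\cT}|Q|\,\one\{|Z(U)_Q|>\sigma\}\le\eta H+\frac{C_*\sqrt H\,n\cR}\sigma\le2\eta H .
\end{equation}

\medskip\noindent\textbf{Step 2: The score.}
Let $g(y)=\max\{-1,\min\{1,y/(2\sigma)\}\}$. Put $s_j(v)=1$ if $v$ lies in the half of $Q_j(v)$ with the larger first coordinate, and $s_j(v)=-1$ otherwise. For $y\in\R^\cT$ define
\[
 S_v(y)=\sum_{j=0}^{H-1}s_j(v)\,g\big(y_{Q_j(v)}\big).
\]
Given $Q_j(V)$, the sign $s_j(V)$ is uniform, and it is determined by $Q_{j+1}(V)$. So for fixed $y$, the score $S_V(y)$ is a sum of $H$ martingale differences bounded by $1$. Let $\lambda=tH/(8\sigma)=\sqrt{8bH}$. The Azuma--Hoeffding inequality, applied conditionally on $Z(U)$, gives
\begin{equation}\label{eq:azuma}
 \PP\big(S_V(Z(U))\ge\lambda\big)\le e^{-4b},\qquad\PP\big(S_V(Z(U))\le-\lambda\big)\le e^{-4b}.
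\end{equation}
We now bound the probability
\[
 \pi=\PP\Big(S_V\big(\hat A(U+\one_V)-A(U)\big)>\lambda\Big)
\]
from both sides.

\medskip\noindent\textbf{Step 3: Privacy makes $\pi$ small.}
For fixed $u$ and $v$, consider the event consisting of the outputs $\nu$ with $S_v(n\int\Phi\dd\nu-A(u))>\lambda$. Apply Lemma~\ref{lem:group} to this event and the datasets $X(u+\one_v)$, $X(u)$. Averaging over $(u,v)$ and using \eqref{eq:azuma},
\[
 \pi\le e^be^{-4b}+\tfrac12\le e^{-3}+\tfrac12<0.6 .
\]

\medskip\noindent\textbf{Step 4: Accuracy makes $\pi$ large.}
We have
\[
 \hat A(U+\one_V)-A(U)=Z(U+\one_V)+t\Phi(z_V).
\]
The laws of $(U+\one_V,V)$ and $(U,V)$ are at total variation distance $1/10$. Therefore
\begin{equation}\label{eq:shift}
 \pi\ge\PP\Big(S_V\big(Z(U)+t\Phi(z_V)\big)>\lambda\Big)-0.1 .
\end{equation}
By \eqref{eq:phi}, $s_j(v)\varphi_{Q_j(v)}(z_v)\ge0$. As $g$ is nondecreasing, adding $t\Phi(z_V)$ to $Z(U)$ does not decrease any term of the score.

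Call a level $j$ \emph{good} if $|Z(U)_{Q_j(V)}|\le\sigma$ and $|\varphi_{Q_j(V)}(z_V)|=1$. Since $t\le\sigma$ and $g$ is linear on $[-2\sigma,2\sigma]$, the term at a good level increases by exactly $t/(2\sigma)$. By \eqref{eq:points} and \eqref{eq:large}, the expected number of levels that are not good is at most $3\eta H$. Markov's inequality shows that at least $H/2$ levels are good with probability at least $1-6\eta=0.9$. On that event,
\[
 S_V\big(Z(U)+t\Phi(z_V)\big)\ge S_V(Z(U))+\frac{tH}{4\sigma}=S_V(Z(U))+2\lambda .
\]
Together with \eqref{eq:azuma} and \eqref{eq:shift}, this gives $\pi\ge0.9-e^{-4}-0.1>0.7$. This contradicts Step 3, so \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

For $k<d$, the theorem is the first bound of Proposition~\ref{prop:assouad}. For $k\ge d$ we have $\gamma_{k,d}\le k^k$, and a constant depending on $d$ can be replaced by one depending only on $k$. The case $k>d$ then follows from the second bound of Proposition~\ref{prop:assouad}. So does the case $k=d$ with $N<2^{1024d}$, because $L$ is then at most a constant depending on $k$. The remaining case is Proposition~\ref{prop:critical}. \qed

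\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Let $P,Q$ be the output laws on two datasets that differ in one entry.

In the first case, the ratio of the densities is at most $e^{\eps+\delta}$. Hence $e^{-\delta}P(\cE)\le e^\eps Q(\cE)$, and so $P(\cE)\le e^\eps Q(\cE)+1-e^{-\delta}\le e^\eps Q(\cE)+\delta$.

In the second case, let $s$ be the distance between the two means. We may assume $s>0$. Under $P$, the log-likelihood ratio has the law of $sG+s^2/2$ with $G$ standard normal. Thus
\[
 P(\cE)-e^\eps Q(\cE)\le\E\big(1-e^{\eps-sG-s^2/2}\big)_+\le\E\big(sG+s^2/2-\eps\big)_+ .
\]
If $\eps\le\delta$, then $s\le\delta/4$, and the right side is at most $s/\sqrt{2\pi}+s^2/2\le\delta$. If $\eps>\delta$, then $s\le\eps/(4\sqrt\ell)$, and in particular $s^2/2\le\eps/2$. Using $\E(G-a)_+\le e^{-a^2/2}$ for $a\ge0$, the right side is at most
\[
 s\,e^{-\eps^2/(8s^2)}\le\eps e^{-2\ell}\le\delta . \qquad\qed
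\]

\section{Multivariate Jackson's theorem}\label{app:jackson}

We prove Lemma~\ref{lem:jackson} by iterating the error operator of the Jackson kernel, which is a classical device in approximation theory. For a function $u$ on the torus $(\R/2\pi\mathbb Z)^d$, write $|u|_r=\max_{|\alpha|=r}\|\partial^\alpha u\|_\infty$.

Let $g(\theta)=f(\cos\theta_1,\dots,\cos\theta_d)$. By Fa\`a di Bruno's formula in each variable, $\partial^\alpha g$ is a sum indexed by a choice of a set partition of $\{1,\dots,\alpha_i\}$ for each $i$. For $|\alpha|=k$ there are at most $\prod_i\alpha_i!\le k!$ terms. Each term is a derivative of $f$ of order at most $k$, times sines and cosines. Hence
\begin{equation}\label{eq:chain}
 |g|_k\le k!\,.
\end{equation}

\noindent\textbf{The approximating polynomial.}
Let $b=\lfloor m/2\rfloor+1$. Let $\xi\in[-\pi,\pi]$ be a random variable with density proportional to the Jackson kernel $(\sin(bs/2)/\sin(s/2))^4$; see \cite[Chapter~7]{DL93}. This kernel is an even trigonometric polynomial of degree $2b-2\le m$. It has nonnegative Fourier coefficients, being a multiple of the square of a Fej\'er kernel. It is at least $cb^4$ for $|s|\le1/b$, and at most $\min\{b,\pi/|s|\}^4$ on $[-\pi,\pi]$. Hence $\beta:=(\E\xi^2)^{1/2}\le C/m$.

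Let $A_iu(\theta)=\E\,u(\theta+\xi e_i)$, where $e_i$ is the $i$th coordinate vector. Put $A=A_1\cdots A_d$, $B=I-A$ and $r=\lceil k/2\rceil$, and define $\tilde g=g-B^rg$. The operator $A$ multiplies the $K$th cosine coefficient by some $\chi_K\in[0,1]$, and $\chi_K=0$ if $\|K\|_\infty>m$. So $\tilde g$ has cosine coefficients
\[
 \tilde c_K=\big(1-(1-\chi_K)^r\big)c_K .
\]
They satisfy $|\tilde c_K|\le|c_K|$ and vanish for $\|K\|_\infty>m$. With $\tilde f=\sum_K\tilde c_KT_K$, we have $\|f-\tilde f\|_\infty=\|B^rg\|_\infty$.

\medskip\noindent\textbf{The error.}
Each $A_i$ is a contraction in the supremum norm and commutes with derivatives. Moreover $B=\sum_iA_1\cdots A_{i-1}(I-A_i)$. Taylor's formula and $\E\xi=0$ therefore give
\begin{equation}\label{eq:B}
 \|Bu\|_\infty\le2\|u\|_\infty,\qquad\|Bu\|_\infty\le d\beta\,|u|_1,\qquad\|Bu\|_\infty\le d\beta^2\max_i\|\partial_i^2u\|_\infty .
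\end{equation}
The last bound implies $|Bu|_j\le d\beta^2|u|_{j+2}$ for every $j$.

If $k=1$, the second bound gives $\|Bg\|_\infty\le d\beta|g|_1$. If $k=2r$, iterating the last bound gives $\|B^rg\|_\infty\le(d\beta^2)^{k/2}|g|_k$.

Now let $k=2r-1\ge3$. Put $w=B^{r-2}g$ and $v=Bw$. Then
\[
 |w|_3\le(d\beta^2)^{r-2}|g|_k,\qquad|v|_1\le d\beta^2|w|_3,\qquad|v|_3\le2|w|_3 .
\]
Landau's inequality on the line states that $\|y'\|_\infty\le2(\|y\|_\infty\|y''\|_\infty)^{1/2}$. Applied to $\partial_iv$ along lines in the direction $e_i$, it gives $\|\partial_i^2v\|_\infty\le3(d\beta^2)^{1/2}|w|_3$. By \eqref{eq:B},
\[
 \|B^rg\|_\infty=\|Bv\|_\infty\le3(d\beta^2)^{3/2}|w|_3\le3(d\beta^2)^{k/2}|g|_k .
\]
In every case $\|B^rg\|_\infty\le3\gamma_{k,d}\,\beta^k|g|_k$. The lemma follows from \eqref{eq:chain} and $\beta\le C/m$. \qed

\section{Proof of Theorem~\ref{thm:ipm}}\label{app:ipm}

Let $f\in\cF_k$, and let $g$ be as in Appendix~\ref{app:jackson}. Write $\operatorname{nnz}(K)$ for the number of nonzero entries of $K$. Parseval's identity for $\partial_i^kg$ and \eqref{eq:chain} give, for each $i$,
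\[
 \sum_K2^{-\operatorname{nnz}(K)}K_i^{2k}c_K^2\le(k!)^2 .
\]
If $K\in\cK_j$, then $2^j\le2\|K\|_\infty$, so $4^{jk}\le4^k\sum_iK_i^{2k}$. Hence
\begin{equation}\label{eq:decay}
 \sum_{j\ge0}4^{jk}\sum_{K\in\cK_j}c_K^2\le4^k\,d\,2^d(k!)^2\le4^k4^d(k!)^2 .
\end{equation}
Take $\tilde f$ from Lemma~\ref{lem:jackson} with $m=2^J$, and write
\[
 \int f\dd\nu=\tilde c_0\,\nu(\Omega)+\int(f-\tilde f)\dd\nu+\sum_{j=0}^J\sum_{K\in\cK_j}\tilde c_K\int T_K\dd\nu .
\]
The first term is at most $|\nu(\Omega)|$ in absolute value, because $|\tilde c_0|\le|c_0|\le1$. The second is at most $(Ck)^k\gamma_{k,d}2^{-Jk}|\nu|(\Omega)$. By the Cauchy--Schwarz inequality, $|\tilde c_K|\le|c_K|$ and \eqref{eq:decay}, the third is at most
\[
 2^kk!\;2^d\Big(\sum_{j=0}^J4^{-jk}\|\mu_j(\nu)\|_2^2\Big)^{1/2}.
\]
Taking the supremum over $f$ completes the proof. \qed

\section{Computational complexity of Algorithm~\ref{alg}}\label{app:time}

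If $N<16^d$, writing the output takes time $O(dn)$. Otherwise $d\le\log N$ and $|\cG|\le2^dN^\kappa\le N^{\kappa+1}$. The histograms have at most $2(4\cdot2^J)^d\le N$ entries in total, and there are at most $N$ moments. So Steps 1, 2 and 5 take time $n^{O(\kappa)}$.

Step 3 minimizes the squared Euclidean distance from a given point to the convex hull of the vectors $(\sqrt{\omega_j}\,\mu_j(\delta_x))_{j\le J}$, $x\in\cG$. Since $\omega_j\le N^2$ and $|T_K|\le1$, this hull has squared diameter $O(N^3)$. After $T$ iterations, the Frank--Wolfe method has additive error at most a constant times the squared diameter divided by $T$ \cite{Jaggi13}. Thus $O(N^3)$ iterations suffice, whatever the value of the noise, and each costs $O(N|\cG|)$ operations.

Step 4 applies Lemma~\ref{lem:gs} to $|\cG|$ vectors of dimension at most $N+1$. The total time is $O(dn)+n^{O(\kappa)}$, with absolute implied constants.

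\end{document}
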